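# Supersymmetry and the ground state of the noncompact $SL(2,\mathbb C)$ magnet of high-energy QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bottom of the spectrum of the $SL(2,\mathbb C)$ Heisenberg magnet that describes $N$ reggeized gluons in multi-color QCD, for arbitrary $N$. We show that on the states with quasimomentum $\pi(N-1)$ the Hamiltonian is the anticommutator of two supercharges that change $N$, and that its spectrum on these states begins exactly at zero. Hence the leading intercept of the Bose-symmetric states equals one for every odd $N$, the Odderon included. For even $N$ we prove that the ground state energies are negative, increase strictly with $N$, and are bounded below by $-C/N$. This establishes for all $N$ a pattern previously inferred from numerical solutions of the Baxter equation at small $N$.

## 1. Introduction

The subject of this paper is the periodic $SL(2,\mathbb C)$ Heisenberg magnet of spin $(s,\bar s)=(0,1)$ with $N$ sites. Its Hamiltonian $\mathcal H_N$ governs the color-singlet states of $N$ reggeized gluons in multi-color QCD [2,3,4]. An energy level $E$ produces a Regge singularity with intercept $1-\bar\alpha_sE/4$, where $\bar\alpha_s=\alpha_sN_c/\pi$. The sign of the ground state energy therefore decides whether the $N$-gluon contribution to a cross section can grow as a power of the energy.

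Derkachov, Korchemsky and Manashov [1] constructed the Baxter $Q$-operator and the separated variables for this magnet. They reduced the Schrödinger equation to the Baxter equation with prescribed poles and asymptotics. They solved it for $N=2$, where the lowest level is the BFKL Pomeron, $E_2=-16\ln2$. Their transformation to separated variables was later proved to be unitary [5]. The reduction does not say where the spectrum begins for $N\ge3$.

What is known on this question concerns particular families of states. At $N=3$, Janik and Wosiek [6] found states of positive energy, and Bartels, Lipatov and Vacca [7] found a family whose energy goes down to zero. A heuristic argument for unit intercept had been given in [8]. Vacca [9] extended the construction of [7] to a nilpotent map from $N$ to $N+1$ gluons. He noted that for sufficiently regular eigenstates the squared norm of the image is proportional to the energy, and he left open the existence of more singular states with intercept above one.

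In [10,11] the Baxter equation was solved numerically for $N\le8$. The results indicate that for even $N$ the intercepts exceed one and decrease to one. The thermodynamic limit was later studied by analytic continuation of Bethe energies [12]. To our knowledge, the bottom of the full spectrum has not been determined rigorously in any sector for $N\ge3$.

We prove three statements, formulated precisely in Section 2.2.

* For every odd $N$, the ground state energy of the Bose-symmetric states is exactly zero.
* On the whole quantum space, $\mathcal H_N\ge-C/N$. Adding up the two-particle bounds gives only $-8N\ln2$.
* For even $N$, the ground state energies satisfy $E_2<E_4<E_6<\dots<0$.

Our starting point is that Vacca's map is a supercharge whose anticommutator with its adjoint is $\mathcal H_N$. The algebra is that of dynamic lattice supersymmetry, known for other spin chains [13]. The associated complex is Connes' cyclic complex [14], and we use one of his cocycles to show that zero belongs to the spectrum. To reach other quasimomenta we modulate the supercharge along the chain, which gives a lattice analogue of the energy inequalities of conformal field theory [15]. To compare different $N$ we use reflection positivity, following Kennedy, Lieb and Shastry [16] and Lieb [17].

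Section 2 defines the model and states the results. The supercharge is constructed in Section 3, and the threshold at zero energy is established in Section 4. Section 5 contains the bound at large $N$, Section 6 the comparison of different $N$, and Section 7 the conclusions. Operator domains are treated in Appendix A, and a Perron–Frobenius property is proved in Appendix B.

## 2. The spin-zero magnet

### 2.1. Definition of the model

The Hamiltonian of [1] acts on $\mathbb V_N=L^2(\mathbb C^N)$ as
$$
\mathcal H_N=\sum_{j=1}^NH_{j,j+1},\qquad H_{12}=H(J_{12})+H(\bar J_{12}),\qquad H(J)=\psi(J)+\psi(1-J)-2\psi(1),
\tag{2.1}
$$
with periodic boundary conditions. Here $J_{12}$ is the $SL(2,\mathbb C)$ spin of the pair. On the states with $J_{12}=(1+n)/2+i\nu$, which have parity $(-1)^n$ under exchange of the two particles,
$$
H_{12}=4\,{\rm Re}\left[\psi\left(\tfrac{1+|n|}2+i\nu\right)-\psi(1)\right]\ge-8\ln2 .
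\tag{2.2}
$$

For $(s,\bar s)=(0,1)$ the operator $H_{12}$ is the BFKL kernel [2,4], which we use in the momentum representation. Let $k_j\in\mathbb C$ be the transverse momenta and $F$ the amputated amplitude. The function $\Psi=\pi^{-N/2}F/|k_1\cdots k_N|$ has the flat $L^2$ norm, and differs from the Fourier transform of the wave function of [1] only by one-particle phases. With $k_1'=k_1+l$ and $k_2'=k_2-l$,
$$
H_{12}\Psi=\lim_{\epsilon\to0}\left[\ln\frac{|k_1k_2|^2}{\epsilon^4}\,\Psi(k_1,k_2)-\int\limits_{|l|>\epsilon}\frac{d^2l}{\pi|l|^2}\,\frac{|k_1'k_2|^2+|k_1k_2'|^2-|l|^2|k_1+k_2|^2}{|k_1k_2k_1'k_2'|}\,\Psi(k_1',k_2')\right].
\tag{2.3}
$$
Eqs. (2.2) and (2.3) are the only facts about the model that we take from the literature.

Since $k_1'k_2-k_1k_2'=l(k_1+k_2)$, the last fraction in (2.3) equals $2\cos(\varphi'-\varphi)$, where $\varphi=\arg(k_1/k_2)$. The integral term of (2.3) is therefore
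$$
-\sum_\pm\int_{|l|>\epsilon}\frac{d^2l}{\pi|l|^2}\,A^\pm_l\otimes A^\mp_{-l},\qquad (A_l^\pm f)(k)=e^{\pm i\arg(1+l/k)}f(k+l).
\tag{2.4}
$$
The operators $A_l^\pm$ are unitary, and $(A_l^\pm)^\dagger=A^\pm_{-l}$.

A *test function* is a smooth function whose support is compact and avoids the planes $k_j=0$. In Appendix A we show that $\mathcal H_N$ is essentially self-adjoint on test functions. A lower bound proved for them thus holds for the entire spectrum.

### 2.2. Discrete symmetries and the main result

The Hamiltonian commutes with the cyclic and mirror permutations,
$$
\mathbb P\Psi(k_1,\dots,k_N)=\Psi(k_2,\dots,k_N,k_1),\qquad \mathbb M\Psi(k_1,\dots,k_N)=\Psi(k_N,\dots,k_1).
$$
Bose symmetry requires $\mathbb P=1$. For odd $N$, the states with $\mathbb P=\mathbb M=1$ carry the quantum numbers of the Odderon [10]. Let $E_N$ be the bottom of the spectrum of $\mathcal H_N$ on all of $\mathbb V_N$.

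**(A)** *For every $N\ge2$,*
$$
\inf{\rm spec}\ \mathcal H_N\big|_{\mathbb P=(-1)^{N-1}}=0 .
\tag{2.5}
$$
*For odd $N$ the infimum is also zero on the subspace $\mathbb P=\mathbb M=1$.*

**(B)** *There is a constant $C$ such that for every $N\ge 2$*
$$
-C/N\le E_N\le0 .
\tag{2.6}
$$

**(C)** *For all $m,n\ge1$,*
$$
2E_{m+n}\ge E_{2m}+E_{2n}.
\tag{2.7}
$$
*For even $N$, the energy $E_N$ is also the bottom of the spectrum on the subspace $\mathbb P=\mathbb M=1$, and*
$$
-16\ln2=E_2<E_4<E_6<\dots<0 .
\tag{2.8}
$$

### 2.3. Forward limit

The total momentum $q=\sum k_j$ is conserved. Hence (2.3) also defines an operator $\mathcal H_N^0$ on the space $\mathbb V_N^0$ of square integrable functions on the hyperplane $q=0$. In each sector of $\mathbb P$ and $\mathbb M$,
$$
\inf{\rm spec}\ \mathcal H_N\le\inf{\rm spec}\ \mathcal H_N^0 .
\tag{2.9}
$$
To see this, take a test function $\Psi_0$ at $q=0$. For small $q$, the function $\Psi_0(k_1-q/N,\dots,k_N-q/N)$ is a test function on the hyperplane $\sum k_j=q$, and by (A.3) its energy is continuous in $q$. Multiplying it by a narrow bump function of $q$ gives (2.9).

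## 3. The supercharge

### 3.1. Splitting operators

Put $g(u,v)=|u+v|/(|u|+|v|)$ and define maps from one particle to two,
$$
(\delta^L\Psi)(u,v)=\frac{\theta(|u|-\epsilon)}{\sqrt\pi\,|u|}\,g(u,v)\Psi(u+v),\qquad
(\delta^R\Psi)(u,v)=\frac{\theta(|v|-\epsilon)}{\sqrt\pi\,|v|}\,g(u,v)\Psi(u+v).
\tag{3.1}
$$
Let $\delta=\delta^L+\delta^R$. At $\epsilon=0$ it acts on the amputated amplitude as $F(k)\mapsto F(u+v)$.

We write $\delta_j$ for the operator that splits the $j$-th particle, so that $\delta_j^\dagger$ merges the particles $j$ and $j+1$. For $\epsilon>0$ these operators map test functions into $L^2$, and the scalar products below converge absolutely. Relabelling the particles gives, for $\sigma,\tau\in\{L,R\}$,
$$
\mathbb P\,\delta^\sigma_j=\delta^\sigma_{j+1}\mathbb P\quad(j<N),\qquad\qquad
\delta_j^{\sigma\dagger}\,\delta^\tau_{j+n}=\delta^\tau_{j+n-1}\,\delta_j^{\sigma\dagger}\quad(n\ge2).
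\tag{3.2}
$$

If a test function $\Psi$ is an eigenvector of $\mathbb P$, then
$$
\langle\Psi,H_{12}\Psi\rangle=\lim_{\epsilon\to0}\left[\|\delta_1\Psi\|^2-2\,{\rm Re}\langle\delta_1\Psi,\delta_2\Psi\rangle+\|\delta_1^\dagger\Psi\|^2\right].
\tag{3.3}
$$
We check this term by term, omitting contributions that vanish with $\epsilon$. The first term is the expectation value of
$$
\int_{|l|,\,|k_1-l|>\epsilon}\frac{d^2l}{\pi}\,\frac{|k_1|^2}{|l|^2|k_1-l|^2}=2\ln\frac{|k_1|^2}{\epsilon^2}+o(1).
$$
The integral follows from Green's formula, because the fraction is the squared gradient of the harmonic function $\ln|l/(k_1-l)|$. Since $|\Psi|^2$ is cyclically symmetric, this reproduces the logarithm in (2.3).

In $\langle\delta_1\Psi,\delta_2\Psi\rangle$ the three intermediate momenta are $(k_1,l,k_2')$, and the kernel is $|k_1'k_2|/(\pi|l|^2|k_1k_2'|)$. Together with its transpose it gives the first two terms of the numerator in (2.3). Finally, $\delta_1\delta_1^\dagger$ has the kernel $|k_1+k_2|^2/(\pi|k_1k_2k_1'k_2'|)$, which gives the third term.

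### 3.2. Relation to the Hamiltonian

Let $\lambda=(-1)^{N-1}\mathbb P$ on $\mathbb V_N$, so that $\lambda^N=1$. We call $\Psi$ *cyclic* if $\lambda\Psi=\Psi$. The projector onto such states is $\Pi_N=N^{-1}\sum_{r=0}^{N-1}\lambda^r$. On cyclic states we define
$$
S_N=\sqrt{N(N+1)}\ \Pi_{N+1}\,\delta_1 .
\tag{3.4}
$$
At $\epsilon=0$ this is, up to normalization, the map of [7,9].

By (3.2), a cyclic test function obeys $\lambda^r\delta_1\Psi=(-1)^r\delta_{r+1}\Psi$ for $r\le N-1$, and $\lambda^r\delta_1^\dagger\Psi=(-1)^r\delta^\dagger_{r+1}\Psi$ for $r\le N-2$. Using also $\lambda^N=\lambda^{-1}$ on $\mathbb V_{N+1}$, we find
$$
\begin{aligned}
\tfrac1N\|S_N\Psi\|^2&=\|\delta_1\Psi\|^2-2\,{\rm Re}\langle\delta_1\Psi,\delta_2\Psi\rangle+\sum_{r=2}^{N-1}(-1)^r\langle\delta_1\Psi,\delta_{r+1}\Psi\rangle,\\
\tfrac1N\|S_{N-1}^\dagger\Psi\|^2&=\|\delta_1^\dagger\Psi\|^2-\sum_{r=2}^{N-1}(-1)^r\langle\delta_r^\dagger\Psi,\delta_1^\dagger\Psi\rangle .
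\end{aligned}
\tag{3.5}
$$
The two sums are equal term by term, by the second relation in (3.2).

To remove the cutoff we introduce $\mathfrak q_j=\delta_j^R-\delta_{j+1}^L$, that is,
$$
(\mathfrak q_1\Psi)(u,l,v)=\frac{\theta(|l|-\epsilon)}{\sqrt\pi\,|l|}\Big[g(u,l)\Psi(u+l,v)-g(l,v)\Psi(u,l+v)\Big].
\tag{3.6}
$$
The bracket is $O(|l|)$ at small $l$ and $O(1/|l|)$ at large $l$. Hence $\mathfrak q_1\Psi$ converges in $L^2$ as $\epsilon\to0$. For cyclic $\Psi$ we have $\Pi_{N+1}\delta_1^L\Psi=-\Pi_{N+1}\delta_2^L\Psi$, so $\delta_1$ can be replaced by $\mathfrak q_1$ in (3.4). Moreover, $\delta_1^\dagger\Psi$ does not depend on $\epsilon$ once $\epsilon$ is small.

Adding the two lines of (3.5) and using (3.3), we obtain at $\epsilon=0$
$$
\langle\Psi,\mathcal H_N\Psi\rangle=\|S_N\Psi\|^2+\|S_{N-1}^\dagger\Psi\|^2 .
\tag{3.7}
$$
Thus $\mathcal H_N\ge0$ on cyclic states, which is one half of (2.5). The same calculation applies in $\mathbb V_N^0$ for $N\ge3$.

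## 4. The threshold at zero energy

We now show that the lower bound just obtained is sharp. For $N=2$ this follows from (2.2) at $n=1$, $\nu=0$. For $N\ge3$ it suffices, by (2.9), to work at $q=0$.

### 4.1. The cyclic complex

Write $k_j=y_{j+1}-y_j$ with $y_{N+1}=y_1$. The amputated amplitude becomes a translation invariant function $F(y_1,\dots,y_N)$ of the vertices of a polygon. Its norm is given by the measure $d\omega_N=\delta^{(2)}(\sum k_j)\prod d^2k_j/(\pi|k_j|^2)$. Adding two adjacent momenta amounts to omitting a vertex, so
$$
S_N=\sqrt{\tfrac N{N+1}}\ b,\qquad (bF)(y_1,\dots,y_{N+1})=\sum_{j=1}^{N+1}(-1)^jF(y_1,\dots,\widehat{y_j},\dots,y_{N+1}),\qquad b^2=0 .
\tag{4.1}
$$
We take as the domain of $S_N$ all cyclic $F\in L^2$ with $bF\in L^2$. This operator is closed, because an $L^2$-convergent sequence has a subsequence converging almost everywhere. In Appendix A.3 we promote (3.7) to an equality of self-adjoint operators on cyclic states,
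$$
\mathcal H_N^0=S_N^\dagger S_N+S_{N-1}S_{N-1}^\dagger\qquad(N\ge3).
\tag{4.2}
$$

We need a criterion for square integrability. Let $\Omega_R$ be the set on which $\max|k_j|\ge1/R$ and at most two of the $|k_j|$ exceed $R$. Then
$$
\int_{\Omega_R}\prod_j|k_j|^{\beta_j}\,d\omega_N<\infty\qquad\text{if }\ \beta_j>0\ \text{ and }\ \beta_i+\beta_j<2\ \ (i\ne j).
\tag{4.3}
$$
Indeed, use the $\delta$-function to eliminate the largest momentum. The second largest is comparable to it, and all the others are bounded by $R$.

Call a cyclic function *regular* if it is Lipschitz and vanishes whenever some $k_j=0$. If $F$ is regular, so is $bF$: at $y_1=y_2$ the first two terms of (4.1) cancel and the others vanish, and $bF$ is cyclic. A regular function obeys $|F|\le C\min|k_j|\le C\prod|k_j|^{1/N}$. By (4.3), for $N\ge3$ it is square integrable if it is supported in some $\Omega_R$.

### 4.2. A cocycle and a functional that detects it

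In the rest of this section $N=2m$ is even. With $x_j={\rm Re}\,y_j$, define
$$
c(y)=\int dp\left[\prod_{j\ \rm odd}\theta(p-x_j)\prod_{j\ \rm even}\theta(x_j-p)-\prod_{j\ \rm odd}\theta(x_j-p)\prod_{j\ \rm even}\theta(p-x_j)\right].
\tag{4.4}
$$
This is the signed measure of the vertical lines that cross every edge of the polygon. Up to a factor, it is Connes' character [14] of the Hilbert transform.

The function $c$ is regular and homogeneous of degree one. It is odd under $\mathbb M$ and under the inversion $y\to-y$. It also satisfies
$$
bc=0 .
\tag{4.5}
$$
To verify (4.5), fix $p$. The integrand of (4.4) vanishes unless the signs of $x_j-p$ alternate. A term of (4.1) can therefore be nonzero only if the cyclic sequence of $N+1$ signs has exactly one pair of equal neighbors, and one member of that pair is omitted. By cyclicity we may take the pair to be $(1,2)$, and then the two terms cancel.

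For smooth compactly supported functions $\nu_j$ on the plane, put $F[\nu_1,\dots,\nu_N]=\int F\prod\nu_j(y_j)\,d^2y_j$. Let $\mu$ be such a function with $\int\mu=1$, let $\partial=\partial/\partial x$, and set
$$
\Lambda_\mu(F)=F[\partial\mu,\mu^{N-1}],
\tag{4.6}
$$
where a power denotes a repeated argument. This functional is bounded on $L^2(d\omega_N)$, since the density of $d\omega_N$ is bounded below on compact sets. With $w(p)=\int_{x<p}\mu$ we find
$$
\Lambda_\mu(c)=\int dp\,w'\left[w^{m-1}(1-w)^m+w^m(1-w)^{m-1}\right]=\frac{\Gamma(m)^2}{\Gamma(2m)}\ne0 .
\tag{4.7}
$$
The function $c$ is not square integrable, and in contrast with (4.7),
$$
\Lambda_\mu(F)=0\qquad\text{for all }F\in\ker S_N .
\tag{4.8}
$$

To prove (4.8), we first show that $\Lambda_\mu(F)$ does not depend on $\mu$. Vary $\mu$ by $\dot\mu$ with $\int\dot\mu=0$, and put $T_i=F[\dot\mu,\mu^i,\partial\mu,\mu^{N-2-i}]$. Then
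$$
\dot\Lambda=F[\partial\dot\mu,\mu^{N-1}]+\sum_{i=0}^{N-2}F[\partial\mu,\mu^{N-2-i},\dot\mu,\mu^i]=-\sum_{i=0}^{N-2}\big(1+(-1)^i\big)T_i .
$$
Here we used translation invariance in the first term and $\mathbb PF=-F$ in the others.

For even $i$, evaluate $bF=0$ on $[\dot\mu,\mu^{i+1},\partial\mu,\mu^{N-2-i}]$. The terms that omit $\dot\mu$ or $\partial\mu$ vanish, because these functions have zero integral. The first block of $\mu$'s has odd length and contributes $T_i$. The second has even length and contributes zero. Hence $T_i=0$ for even $i$, and $\dot\Lambda=0$.

The dilatation $(DF)(y)=2F(y/2)$ is unitary and commutes with $b$. A change of variables gives $\Lambda_\mu(DF)=\Lambda_{\tilde\mu}(F)$ with $\tilde\mu(y)=4\mu(2y)$. So for $F\in\ker S_N$ we have $\Lambda_\mu(F)=\Lambda_\mu(D^nF)$ for all $n$. Since $D^nF\to0$ weakly, (4.8) follows.

### 4.3. States of arbitrarily small energy

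Let $\xi(y)$ be a Lipschitz function of the diameter of the set $\{y_j\}$, with values in $[0,1]$, equal to one for small diameter and to zero for large diameter. Define
$$
c_n=\frac1n\sum_{i=1}^n\big(D^i-D^{-i}\big)(\xi c).
\tag{4.9}
$$
The functions $c_n$ are regular and have compact support away from the point $k=0$, so they lie in $L^2$. They converge pointwise to $c$, with $|c_n|\le|c|$. Hence $\Lambda_\mu(c_n)\to\Lambda_\mu(c)\neq0$.

The function $G=b(\xi c)$ is regular, and by (4.5) it vanishes near $k=0$. In each of its terms $N$ vertices stay within a bounded distance of each other. So $G$ is supported in some $\Omega_R$ and lies in $L^2$. By the mean ergodic theorem, the averages of $D^iG$ and of $D^{-i}G$ have the same limit. Therefore $\|bc_n\|\to0$.

Let $c_n'$ be the projection of $c_n$ onto $(\ker S_N)^\perp$. By (4.8), and because the range of $S_{N-1}$ lies in $\ker S_N$,
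$$
\liminf\|c_n'\|>0,\qquad\|S_Nc_n'\|\to0,\qquad S_{N-1}^\dagger c_n'=0 .
\tag{4.10}
$$
The last relation is needed only for $N\ge4$. Together with (4.2), this proves (2.5) for even $N$.

Eq. (4.10) also shows that zero belongs to the spectrum of $S_N^\dagger S_N$ on the part of $(\ker S_N)^\perp$ with $\mathbb M=-1$. By the polar decomposition, $S_N^\dagger S_N$ on $(\ker S_N)^\perp$ is unitarily equivalent to $S_NS_N^\dagger$ on the closure of the range of $S_N$. There $S_{N+1}$ vanishes, so $S_NS_N^\dagger=\mathcal H^0_{N+1}$. Finally, $\mathbb M\delta_1=\delta_N\mathbb M$ gives $\mathbb MS_N=-S_N\mathbb M$ for even $N$. Hence zero belongs to the spectrum of $\mathcal H_{N+1}^0$ at $\mathbb P=\mathbb M=1$.

This completes the proof of (A), and it also gives the upper bound in (B).

## 5. Asymptotic behavior at large $N$

### 5.1. Modulated supercharge

Let $N\ge4$ and let $\Psi$ be a normalized test function with any definite quasimomentum. Put $e=\langle\Psi,H_{12}\Psi\rangle=\langle\Psi,\mathcal H_N\Psi\rangle/N$. By (3.2), the numbers
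$$
a_n^{\sigma\tau}={\rm Re}\langle\delta_j^\sigma\Psi,\delta^\tau_{j+n}\Psi\rangle,\qquad
\alpha_n={\rm Re}\langle\mathfrak q_j\Psi,\mathfrak q_{j+n}\Psi\rangle=a_n^{RR}+a_n^{LL}-a_{n+1}^{RL}-a_{n-1}^{LR}
$$
do not depend on $j$. Here $a_{-1}^{LR}=a_1^{RL}$. Define $\tilde a_n^{\sigma\tau}$ and $\tilde\alpha_n$ in the same way from the adjoint operators.

Eq. (3.2) gives $a_n^{\sigma\tau}=\tilde a_{n-1}^{\sigma\tau}$ for $n\ge2$. Consequently,
$$
\alpha_n=\tilde\alpha_{n-1}\quad(n\ge3),\qquad\qquad\alpha_2-\tilde\alpha_1=\tilde a_0^{LR}-a_1^{LR}\equiv\kappa .
\tag{5.1}
$$
Using $a_2^{RL}=\tilde a_1^{RL}$, one also finds that $\alpha_0-2\alpha_1+\tilde\alpha_0+2\kappa=\sum_{\sigma\tau}(a_0^{\sigma\tau}-2a_1^{\sigma\tau}+\tilde a_0^{\sigma\tau})$. The right-hand side is the bracket in (3.3). The quantities $\alpha_n$, $\tilde\alpha_n$ and $\kappa$ have finite limits as $\epsilon\to0$, and in this limit
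$$
e=\alpha_0-2\alpha_1+\tilde\alpha_0+2\kappa .
\tag{5.2}
$$

Take the profile $f_j=\sin(\pi j/N)$. The ratios $r_j=f_j/f_{j+1}$ are positive and increasing for $1\le j\le N-2$. Therefore the matrix
$$
G_{ij}=f_{\min(i,j)}\,f_{\max(i,j)+1}=f_{i+1}f_{j+1}\min(r_i,r_j)
$$
is positive semidefinite, and
$$
\Big\|\sum_{j=1}^{N-1}(-1)^jf_j\,\mathfrak q_j\Psi\Big\|^2+\sum_{i,j=1}^{N-2}(-1)^{i+j}G_{ij}\langle\mathfrak q_i^\dagger\Psi,\mathfrak q_j^\dagger\Psi\rangle\ge0 .
\tag{5.3}
$$
With $\gamma_n=\sum_{j=1}^{N-1-n}f_jf_{j+n}$, the left-hand side equals
$$
\gamma_0\alpha_0+\gamma_1(\tilde\alpha_0-2\alpha_1)+2\sum_{n\ge2}(-1)^n\gamma_n(\alpha_n-\tilde\alpha_{n-1}).
$$
By (5.1), all the long-range terms cancel. Substituting (5.2), we arrive at
$$
\gamma_0\,e\ \ge\ -(\gamma_0-\gamma_1)(\alpha_0-e)+2(\gamma_1-\gamma_2)\,\kappa .
\tag{5.4}
$$
The coefficients are
$$
\gamma_0=\frac N2,\qquad\gamma_1=\frac N2\cos\frac\pi N,\qquad\gamma_2=\frac N2\cos\frac{2\pi}N+\sin^2\frac\pi N .
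$$
We show next that $|\alpha_0-e|$ and $|\kappa|$ are bounded by absolute constants. Then (5.4) gives $e\ge-C/N^2$ for every quasimomentum, which is the lower bound in (B). The cases $N=2,3$ are covered by (2.2).

### 5.2. Bounds on the remainders

Both remainders are expectation values of two-particle operators. We write $(k_1,k_2)=(u,l+v)$ and $(k_1',k_2')=(u+l,v)$, and put $\rho=\min(|k_1|,|k_2|)$. By Appendix A.1, it suffices to bound their kernels by $C/\big(|l|(|l|+\rho)\big)$. We shall use
$$
0\le1-g(u,v)\le\frac{2\min(|u|,|v|)}{|u|+|v|}.
\tag{5.5}
$$

By scaling, $\int_{|l|>\epsilon}d^2l\,g(k-l,l)^2/(\pi|l|^2)=\ln(|k|^2/\epsilon^2)+c_0+o(1)$, with a numerical constant $c_0$. Comparing (3.6) with (2.3), we see that $\alpha_0-e-2c_0$ is the real part of the expectation value of the kernel
$$
\frac{2}{\pi|l|^2}\Big[\cos(\varphi'-\varphi)-g(u,l)\,g(l,v)\Big].
$$
Both terms in the bracket differ from one by at most $C\min(1,|l|/\rho)$. This is the required bound.

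The kernel of $\kappa$ is $\Delta/(\pi|u||v|)$, where
$$
\Delta=g(u,l+v)\,g(u+l,v)-g(u,l)\,g(l,v).
$$
Since $\rho\le|l|+\min(|u|,|v|)$ and $\Delta$ is symmetric in $u$ and $v$, we may assume $|u|\le|v|$ and replace $\rho$ by $|u|$. There are three regions.

1. If $|u|\ge|l|/4$, the bound follows from $|\Delta|\le1$.

2. If $|u|<|l|/4\le|v|$, write
$$
\Delta=[g(u,l+v)-1]\,g(u+l,v)+[g(u+l,v)-g(l,v)]+[1-g(u,l)]\,g(l,v).
$$
Each term is at most $2|u|/|l|$ in modulus. For the first one, combine (5.5) with $g(u+l,v)\le(|u|+|l+v|)/|l|$. Thus $|\Delta|/|uv|\le24/|l|^2$.

3. If $|v|<|l|/4$, then $\Delta$ is a smooth function of $u/l$, $|u/l|$, $v/l$ and $|v/l|$, regarded as independent variables. It vanishes when the first two vanish and when the last two vanish. Hence $|\Delta|\le C|uv|/|l|^2$.

This completes the proof of (B).

## 6. Reflection positivity

### 6.1. Comparison of chains of different length

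Let $N=m+n$. We regard a test function as the kernel of an operator $X:\mathbb V_n\to\mathbb V_m$,
$$
X(k_1,\dots,k_m;\,p_1,\dots,p_n)=\Psi(k_1,\dots,k_m,-p_n,\dots,-p_1).
\tag{6.1}
$$
Denote by $A^\pm_{l,i}$ the operator $A_l^\pm$ at site $i$. In this notation, $A^\mp_{-l}$ at site $N+1-i$ acts as $X\mapsto X(A^\pm_{l,i})^\dagger$. By (2.4), the energy $h(X)=\langle\Psi,\mathcal H_N\Psi\rangle$ is the limit as $\epsilon\to0$ of
$$
{\rm Tr}(K_mXX^\dagger)+{\rm Tr}(K_nX^\dagger X)-\sum_\pm\int\frac{d^2l}{\pi|l|^2}\,{\rm Tr}\left[X^\dagger A^\pm_{l,1}XA^{\pm\dagger}_{l,1}+X^\dagger A^\pm_{l,m}XA^{\pm\dagger}_{l,n}\right].
\tag{6.2}
$$
Here all integrals are restricted to $\epsilon<|l|<1/\epsilon$. The operator $K_m$ collects the logarithms of an arc of $m$ sites and the integral terms of its inner bonds.

Let $X_L=(XX^\dagger)^{1/2}$ and $X_R=(X^\dagger X)^{1/2}$. The polar decomposition gives $X=X_L^{1/2}UX_R^{1/2}$ with a partial isometry $U$. The Schwarz inequality, applied to $X_L^{1/2}AX_L^{1/2}$ and $X_R^{1/2}BX_R^{1/2}$, yields the inequality of [16],
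$$
2\,\big|{\rm Tr}(X^\dagger AXB^\dagger)\big|\le{\rm Tr}(X_LAX_LA^\dagger)+{\rm Tr}(X_RBX_RB^\dagger).
\tag{6.3}
$$

The kernels of $X_L$ and $X_R$ are test functions of $2m$ and $2n$ particles, with the same norm as $X$. Indeed, $X_L$ is supported in the square of the projection of ${\rm supp}\,X$ onto the $k$ variables. Also, $\|\mathcal DX_L\|=\|\mathcal DX\|$ for any differential operator $\mathcal D$ in these variables, and $X_L$ is hermitian, so its kernel is smooth. The same applies to $X_R$.

Inserting (6.3) into (6.2) gives $2h(X)\ge h(X_L)+h(X_R)$. This proves (2.7).

### 6.2. Symmetry of the ground state

From now on $m=n$ and $N=2m$. We call a state hermitian or positive if the operator (6.1) is. In $\mathbb V_N^0$ this operator is a family $X(K)$ labelled by $K=k_1+\dots+k_m$, and positivity is meant for almost every $K$. Let $R=(\mathcal H+t)^{-1}$, with $-t$ below the spectrum. In Appendix B we prove that in both $\mathbb V_N$ and $\mathbb V_N^0$ the operators $R$ and $e^{-\tau\mathcal H}$ preserve positivity, and that
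$$
\langle Y,RY'\rangle>0\qquad\text{for all nonzero positive }Y,\,Y' .
\tag{6.4}
$$

Take $\Phi=R\prod_jf(k_j)\in\mathbb V_N$ with $f\neq0$ real and even. This state has $\mathbb P=\mathbb M=1$. It is positive, and by (6.4) it has trivial kernel. Let $E'$ be the bottom of the spectrum at $\mathbb P=\mathbb M=1$. For $0\le X\le\Phi$ and all $\tau>0$,
$$
\langle X,e^{-\tau\mathcal H_N}X\rangle\le\langle\Phi,e^{-\tau\mathcal H_N}\Phi\rangle\le e^{-\tau E'}\|\Phi\|^2 .
$$
So $X$ has no spectral weight below $E'$. Such $X$ span a dense subspace, because $\Phi$ has trivial kernel. Hence $E_N=E'$.

### 6.3. The ground state energy is negative

Suppose that $E_N\ge0$ for some even $N\ge4$. Then $\mathcal H_N^0\ge0$ by (2.9). We show that this contradicts (6.4) with $R=(\mathcal H_N^0+1)^{-1}$.

By (4.10), there are normalized test functions $X\in\mathbb V_N^0$ of arbitrarily small energy that are odd under $k\to-k$. We may take them hermitian, since $h(X^\dagger)=h(X)$. Let $X=X_+-X_-$ be the decomposition into positive and negative parts. Eq. (B.1) gives $h(X_+)+h(X_-)\le h(X)$. As $0\le1-R\le\mathcal H^0_N$,
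$$
\langle X_+,RX_-\rangle=-\langle X_+,(1-R)X_-\rangle\le\tfrac12h(X).
\tag{6.5}
$$

Next we localize in $|K|$. Choose $\zeta_i=\zeta(\ln|K|-i)$, $i\in\mathbb Z$, where $\zeta\ge0$ is smooth and supported in $[-1,1]$, and $\sum\zeta_i^2=1$. Then
$$
\sum_i\langle\zeta_iX_+,R\,\zeta_iX_-\rangle\le h(X),\qquad\qquad\sum_ih(\zeta_iX)\le h(X)+C .
\tag{6.6}
$$
The first inequality follows from (6.5), the positivity preserved by $R$, and the bounds $\zeta_i\le1$, $\sum\zeta_i\le2$. In the second, only the two bonds that change $K$ produce an error. Its kernel is bounded by $\sum_i(\zeta_i(K+l)-\zeta_i(K))^2/|l|^2$, to which Appendix A.1 applies with $\rho=|K|$.

Let $h(X)\le\eta\le1$. Since $\sum\|\zeta_iX\|^2=1$, Eq. (6.6) shows that for some $i$ the state $Y=\zeta_iX/\|\zeta_iX\|$ has $h(Y)\le C$ and $\langle Y_+,RY_-\rangle\le C\eta$. A dilatation moves $i$ to zero. Letting $\eta\to0$, we obtain normalized, odd, hermitian test functions $Y^{(n)}$, supported in $|\ln|K||\le1$, with
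$$
h(Y^{(n)})\le C,\qquad\langle Y^{(n)}_+,RY^{(n)}_-\rangle\to0 .
\tag{6.7}
$$

This sequence is precompact. By (A.2), the energy of each bond and the expectation value of each $|\ln|k_j/k_{j+1}||$ are bounded. On the bond $(N,1)$ the support condition restricts the integral (2.4) to $|l|\le6$, so $\langle H_{N1}\rangle\ge\langle\ln|k_1k_N|^2\rangle-4\ln6$. In addition, $\max|k_j|\ge|K|/m$. Together these facts bound the expectation value of every $|\ln|k_j||$.

Hence the $Y^{(n)}$ are approximated uniformly by $\chi Y^{(n)}$, with $\chi$ a cutoff from Appendix A.2. Multiplication by $\chi$ is bounded on $L^2$ and on the domain of $\mathcal H_N^0$, and by interpolation on its form domain. By (A.3), the compactly supported functions $\chi Y^{(n)}$ have bounded expectation value of $L$, whose symbol tends to infinity. Rellich's criterion now gives precompactness.

A limit point $Y$ is hermitian, normalized and odd. The inversion $k\to-k$ preserves positivity, so it exchanges $Y_+$ and $Y_-$, and both are nonzero. The maps $Y\mapsto Y_\pm$ are continuous, so (6.7) gives $\langle Y_+,RY_-\rangle=0$. This contradicts (6.4). Thus $E_N<0$ for all even $N$.

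Finally, the sequence $E_{2m}$ is concave by (2.7) and tends to zero by (2.6). If $E_{2m+2}\le E_{2m}$ for some $m$, concavity would keep all later terms at or below $E_{2m}<0$. So the sequence increases strictly, and (C) is proved.

## 7. Conclusions

In [1] the spectral problem of the noncompact magnet was reduced to the Baxter equation, and the ground state energy was obtained for $N=2$. For the spin relevant to QCD, we have found the ground state energy of the Bose-symmetric states exactly for all odd $N$. For even $N$ we have determined its sign, its monotonicity in $N$ and its limit.

In the language of QCD, no state of an odd number of gluons has intercept above one, and the value one is reached for every odd $N$. In particular, no Odderon lies above the solution of [7] in the leading logarithmic approximation. This last statement holds for any $N_c$, because three gluons in a color singlet interact through $\mathcal H_3$ exactly. For even $N$ the leading intercepts exceed one and decrease to one, with a deviation of order at most $1/N$. By (2.7) and (2.8), $E_N>E_2$ for all $N\ge3$, so the BFKL Pomeron is the leading singularity among all these compound states.

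We have not obtained a closed expression for $E_N$ at even $N\ge4$, nor the best constant in (2.6), nor an upper bound of the form $-c/N$. For odd $N$, our bounds do not exclude negative energies of order $1/N$ at nonzero quasimomentum, where Bose symmetry fails.

## Appendix A. Domains of the operators

Sections A.1 and A.2 apply to both $\mathbb V_N$ and $\mathbb V_N^0$.

### A.1. A class of bounded kernels

Call a kernel connecting $(k_1,k_2)$ with $(k_1+l,k_2-l)$ *tame* if its modulus is at most
$$
\frac{C}{|l|\,(|l|+\rho)},\qquad\text{or equivalently}\qquad\frac{C'}{|l|^2}\min\Big(1,\frac{|l|}\rho\Big).
\tag{A.1}
$$
At fixed $k_1+k_2$ and fixed spectator momenta, $\rho=\min(|k_1|,|k_2|)$ is the distance from $k_1$ to a pair of points $z_1,z_2$. The following argument applies to any such pair, distinct or not.

The value $\rho'$ at the shifted momenta obeys $|\rho-\rho'|\le|l|$, so (A.1) is symmetric up to a factor of two. Moreover,
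$$
\int\frac{d^2l}{|l|(|l|+\rho)\,\rho'}\le\sum_{i=1,2}\int\frac{d^2l}{\rho^{1/2}|l|^{3/2}\,|k_1-z_i+l|}\le\frac{\rm const}\rho .
$$
By Schur's test, a tame kernel defines an operator whose norm is at most an absolute multiple of $C$.

The part of the integral in (2.3) with $|l|\ge\min(\rho,\rho')$ is tame. In the remaining part we use $2|\Psi(k)\Psi(k')|\le|\Psi(k)|^2+|\Psi(k')|^2$, which bounds its contribution by the expectation value of $\ln(\rho^4/\epsilon^4)$. Hence, on test functions,
$$
H_{12}\ge2\,\big|\ln|k_1/k_2|\big|-C .
\tag{A.2}
$$

### A.2. Essential self-adjointness

On functions supported in a fixed compact set avoiding the planes $k_j=0$,
$$
\mathcal H=L+B,\qquad L\Psi=\sum_j\int_{|l|<1}\frac{2\,d^2l}{\pi|l|^2}\Big[\Psi(k)-\Psi(\dots,k_j+l,k_{j+1}-l,\dots)\Big].
\tag{A.3}
$$
The operator $L$ is a Fourier multiplier whose symbol grows at most logarithmically. At $q=0$ the symbol tends to infinity in all directions. The remainder $B$ consists of the factors $\ln|k_jk_{j+1}|^2$ and the kernels $2[\theta(1-|l|)-\cos(\varphi'-\varphi)]/(\pi|l|^2)$. These kernels are tame when one argument lies in the compact set, so $B$ is bounded.

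Let $\chi_n=\prod_j\chi(n^{-1}\ln|k_j|)$, where $\chi$ is a smooth cutoff equal to one near zero. The kernels of $[\mathcal H,\chi_n]$ are tame uniformly in $n$ and tend to zero pointwise. So these commutators tend to zero strongly. It follows that every $\Psi$ in the domain of the adjoint of $\mathcal H$ is the limit of $\chi_n\Psi$ in the graph norm.

We may thus assume that $\Psi$ has compact support away from the planes $k_j=0$. By (A.3), $L\Psi$ is square integrable near this support. Elsewhere it involves only $|l|$ bounded away from zero, so $L\Psi\in L^2$. Mollification commutes with $L$, and therefore approximates $\Psi$ by test functions in the graph norm. Hence $\mathcal H$ is essentially self-adjoint. The same holds in each symmetry sector, because the projectors preserve test functions.

### A.3. Proof of (4.2)

The right-hand side of (4.2) is the self-adjoint operator of the closed form $\|S_NF\|^2+\|S_{N-1}^\dagger F\|^2$. It suffices to show that its domain contains every cyclic test function $G$. By (3.7) it then extends $\mathcal H_N^0$ on test functions, and Section A.2 gives equality.

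On amputated amplitudes,
$$
(\delta_1^\dagger G)(k,k_3,\dots)=\int\frac{d^2l}\pi\,\frac{|k|^2}{|l|^2|k-l|^2}\,G(l,k-l,k_3,\dots).
$$
Thus $S_{N-1}^\dagger G\propto\Pi_{N-1}\delta_1^\dagger G$ is regular and, for $N\ge3$, has compact support away from the origin. Its image under $b$ is regular and supported in some $\Omega_R$. So $S_{N-1}^\dagger G$ lies in the domain of $S_{N-1}$.

Next, $bG$ is regular and supported in some $\Omega_R$, and it vanishes when two of the momenta are small. With $\beta=1/(N+1)\le1/4$ we have $|bG|\le C\prod|k_j|^\beta$, and therefore
$$
\delta_1^\dagger|bG|\le C\,|k|^{2\beta}\prod_{j\ge3}|k_j|^\beta .
$$
The left-hand side is supported in some $\Omega_{R'}$, so it is square integrable by (4.3). Consequently, $\langle bF,bG\rangle=(N+1)\langle F,\delta_1^\dagger bG\rangle$ converges absolutely and is bounded by $C\|F\|$. So $S_NG$ lies in the domain of $S_N^\dagger$, as required.

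## Appendix B. The Perron–Frobenius property

We prove (6.4) by adapting Lieb's argument [17] to the present unbounded operators. At $q=0$, traces include the integration over $K$.

### B.1. Preservation of positivity

For hermitian $X$ in the form domain, with $|X|=X_++X_-$,
$$
h(|X|)+\sum_{i=1,m}\sum_\pm\int\frac{4\,d^2l}{\pi|l|^2}\,{\rm Tr}\big(X_+A^\pm_{l,i}X_-A^{\pm\dagger}_{l,i}\big)\le h(X).
\tag{B.1}
$$
For test functions this holds with equality, by (6.2). At $q=0$ the state $|X|$ need not be smooth in $K$. However, the maps $X\mapsto X_\pm$ are contractions, being projections onto a closed convex cone. So $|X|$ has compact support and square integrable first derivatives, which is enough in view of (A.3).

The traces in (B.1) are nonnegative. The general case therefore follows from Fatou's lemma and the lower semicontinuity of $h$.

For positive $Y$, the state $RY$ is the unique hermitian minimizer of $h(X)+t\|X\|^2-2\langle Y,X\rangle$. Replacing $X$ by $|X|$ does not increase this expression, so $RY$ is positive. It follows that $e^{-\tau\mathcal H}=\lim_n(1+\tau\mathcal H/n)^{-n}$ also preserves positivity.

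### B.2. Strict positivity

Suppose that $\langle Y,\Phi\rangle=0$ for $\Phi=RY'$, with $Y$ and $Y'$ nonzero and positive. Let $W$ be the projector onto the kernel of $\Phi$ in $\mathbb V_m$. At $q=0$ it commutes with $K$. By assumption $W\ne0,1$. We show that $W$ is a multiple of the identity, which is a contradiction.

A positive state $Z$ is orthogonal to $\Phi$ exactly when $Z=WZW$. Since $e^{-\tau\mathcal H}\Phi\le e^{\tau t}\Phi$, the set of such $Z$ is invariant under $e^{-\tau\mathcal H}$. Hence the projector $\mathcal W:X\mapsto WXW$ commutes with $\mathcal H$.

For $Z_\tau=e^{-\tau\mathcal H}Z$ we then have $h(Z_\tau-\Phi)=h(Z_\tau+\Phi)$. So all the traces in (B.1) vanish for $X=Z_\tau-\Phi$. Letting $\tau\to0$, we find $WA^\pm_{l,i}(1-W)=0$ for $i=1,m$ and all $l$. Since $(A_l^\pm)^\dagger=A_{-l}^\pm$, the projector $W$ commutes with these operators.

The operators $A_l^\pm$ act irreducibly on one site. Indeed, $A_l^+A^-_{-l}$ is multiplication by $e^{2i\arg(1+l/k)}$, and these functions of $k$ separate points. The von Neumann algebra generated by the $A_l^\pm$ thus contains all multiplication operators, and then all shifts. Therefore $W$ acts trivially on the sites $1$ and $m$.

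Assume now that $W$ acts only on the sites $j,\dots,m-1$, with $2\le j\le m-1$. Let $\chi$ be a test function of $k_{j-1}$. Then $\mathcal W$ commutes with $\chi$ and with the bounded operator $[\mathcal H,\chi]$. It also commutes with the contribution of the bond $(j-2,j-1)$, on whose sites it does not act. Hence it commutes with $T=[H_{j-1,j},\chi]$.

We have $\mathcal W=W\otimes\overline W$ with $\overline W\ne0$, so $[W,T]=0$. At $q=0$ the tensor product is understood after eliminating $k_N$, on which neither operator acts.

As a kernel in the momentum $k=k_{j-1}$, with values in the operators on site $j$,
$$
T(k,k+l)=\frac{\chi(k)-\chi(k+l)}{\pi|l|^2}\sum_\pm e^{\pm i\arg(1+l/k)}A^\mp_{-l,j}.
$$
Since $W$ does not act on site $j-1$, it commutes with each value of this kernel. Varying $k$ and $\chi$ at fixed $l$, we find that $W$ commutes with both $A^\pm_{-l,j}$. So it acts trivially on site $j$ as well. By induction $W$ is a multiple of the identity, and (6.4) follows.
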